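# ON THE CIRCLE PROBLEM FOR PENROSE TILINGS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be the vertex set of a Penrose tiling by rhombi of side 1, and let $C_P=1.23107\ldots$ be its density. We prove that every disc $B$ of radius $R\ge2$ satisfies
$$\#(V\cap B)=\pi C_PR^2+O_\varepsilon(R^{7/11+\varepsilon}).$$
The previous exponent was $2/3$. The same error term is obtained for thin annuli in cut-and-project sets with an arbitrary polygonal window, over any real quadratic field of class number one.

## 1. Introduction and statement of results

The circle problem asks for the least $\theta$ such that a disc of radius $R$ contains $\pi R^2+O_\varepsilon(R^{\theta+\varepsilon})$ points of $\mathbb Z^2$. Sierpiński's value $2/3$ follows from Poisson summation without any cancellation in the dual sum. H. Iwaniec and C.J. Mozzochi [11], building on the method of E. Bombieri and H. Iwaniec [2], obtained $7/11=0.6363\ldots$, and M.N. Huxley [10] refined this to $131/208=0.6298\ldots$ (see also [12]).

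We consider the same problem for the best known quasicrystal. Let $V$ be the set of vertices of a Penrose tiling by rhombi of side 1. For a disc $B$ of radius $R$ put
$$E(B)=\#(V\cap B)-\pi C_PR^2,\qquad C_P=\tfrac45\left(\sin\tfrac{\pi}5+\sin\tfrac{2\pi}5\right).\tag{1.1}$$
A. Haynes and C. Lutsko [8] proved the analogue of Sierpiński's theorem,
$$E(B)\ll R^{2/3}(\log R)^{2/3},\tag{1.2}$$
and we know of no improvement of this bound. Our main result is

**THEOREM 1.** *For every Penrose tiling and every disc $B$ of radius $R\ge 2$ we have*
$$E(B)\ll_\varepsilon R^{7/11+\varepsilon}.\tag{1.3}$$

This is the exponent of Iwaniec and Mozzochi. We do not reach Huxley's exponent. As for $\mathbb Z^2$, the expected value $1/2$ remains open.

Theorem 1 comes from a result on general cut-and-project sets (see [1] for background). Fix a real quadratic field of class number one, with ring of integers $\mathcal O$, discriminant $d$, fundamental unit $U>1$ and conjugation $a\mapsto a'$. The fields $\mathbb Q(\sqrt5)$, $\mathbb Q(\sqrt2)$, $\mathbb Q(\sqrt3)$, which govern five-, eight- and twelvefold symmetry, are of this kind. An *$\mathcal O$-lattice* is a set
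$$M=\{(gn,\,g^*n'):n\in\mathcal O^2\}\subset\mathbb R^2\times\mathbb R^2,\qquad g,g^*\in GL_2(\mathbb R).$$
We call it *unimodular* if $\det g=\det g^*=1$. A point $(x,x^*)$ of $M$ is determined by $x$, so we write simply $x\in M$. For a bounded function $W$ of compact support let
$$E_W(B)=\sum_{x\in M\cap B}W(x^*)-\frac{\operatorname{area}B}{\operatorname{covol}M}\int_{\mathbb R^2}W .$$

**THEOREM 2.** *Let $M$ be an $\mathcal O$-lattice, and let $W=w\mathbf 1_P$, where $w$ is smooth and $P$ is a polygon together with any part of its boundary. Let $B$ and $B_1$ be discs whose centres and radii differ by at most $A$, and let $B$ have radius $R\ge2$. Then*
$$E_W(B)-E_W(B_1)\ll R^{7/11+\varepsilon}.\tag{1.4}$$
*The constant depends only on $M,P,A,\varepsilon$ and bounds for finitely many derivatives of $w$.*

No condition is imposed on the slopes of the sides of $P$. In this generality (1.4) cannot hold for $E_W(B)$ alone, since a single side of $P$ may account for $\gg R$ points.

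**Corollary.** *If $\Lambda=\{x\in M:x^*\in P\}$, then uniformly for $c\in\mathbb R^2$, $R\ge2$ and $0<\delta\le1$,*
$$\#\{x\in\Lambda:R<|x-c|\le R+\delta\}=\frac{\operatorname{area}P}{\operatorname{covol}M}\,2\pi R\delta+O(R^{7/11+\varepsilon}).$$

This is Theorem 2 for concentric discs. It is an asymptotic formula for $\delta\ge R^{-4/11+2\varepsilon}$.

The analytic core of the paper is an estimate for smooth windows which is uniform in the lattice. By a *bump* we mean a smooth function supported in a disc of bounded radius, with arbitrary centre, whose derivatives of each order are bounded. Implied constants may depend on these bounds and on the field. For unimodular $M$ define
$$Y=Y(M)=\max\Bigl(1,\ \sup_{0\ne x\in M}(|x|\,|x^*|)^{-2}\Bigr),$$
which is finite by Lemma 1 (ii) below. For the disc with centre $c$ and radius $R$ put
$$Z=R^{1/11},\qquad \varrho(x)=\frac{|x-c|^2-R^2}{2R}.$$
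We write $f\lesssim g$ for $f\ll_\varepsilon Z^{C\varepsilon}g$ with an absolute constant $C$. As usual $e(t)=e^{2\pi it}$, and $q\sim Q$ means $Q\le q<2Q$.

**THEOREM 3.** *Let $M$ be unimodular, $R\ge2$ and $Y\le Z^5$. Let $w$ be a bump, and let $\hat\psi$ be supported in $\frac12\le|t|\le2$, with bounded derivatives of each order. Then for $Z^3\le H\le Z^{4+\varepsilon}$, uniformly in $M$ and $c$,*
$$\sum_{x\in M}w(x^*)\,\psi(H\varrho(x))\lesssim Y^{1/4}Z^7.\tag{1.5}$$

The plan of the proof of Theorem 3 is that of [2] and [11], in the geometric form given by Huxley [9]. One sums along chords in rational directions, applies the double large sieve, and solves two spacing problems. The treatment of the first spacing problem through the cone goes back to J. Bourgain and N. Watt [3] and to X. Li and X. Yang [12].

Two further ingredients are needed, because $V$ has no periods. The role of $SL_2(\mathbb Z)$ is taken by those matrices of $SL_2(\mathcal O)$ whose conjugates are bounded. The polygon is cut into thin parallelograms, each of which becomes a standard window for a different lattice. A parallelogram of area $\lambda^2$ gains a factor $\lambda^{7/11}$ by rescaling and loses only $\lambda^{-1/2}$ through $Y^{1/4}$. Thus the sharp edges cost nothing in the exponent.

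## 2. The necessary lemmas

In Lemmas 1 and 2 the lattice $M$ is unimodular, and the constants do not depend on $M$. For $x,y\in M$ we have
$$\det(x,y)\in\mathcal O,\qquad \det(x^*,y^*)=\det(x,y)'.\tag{2.1}$$
Let $x^\perp$ denote $x$ rotated through $\pi/2$. By (2.1) the dual lattice of $M$ consists of the points $d^{-1/2}(x^\perp,-x^{*\perp})$ with $x\in M$.

Call $v\in M$ *reduced* if it belongs to an $\mathcal O$-basis of $M$ and $1\le|v^*|<U$. Since the class number is one, every nonzero $x\in M$ equals $av$ with $a\in\mathcal O$ and $v$ reduced, and $v$ is unique up to sign. Every reduced vector satisfies $|v|\gg Y^{-1/2}$.

**LEMMA 1.** (i) *A rectangle of area $S$ with sides parallel to the axes contains $\ll1+S$ points $(a,a')$ with $a\in\mathcal O$. If it is centred at the origin, it contains $\ll S$ such points with $a\neq0$.*

(ii) *The number of reduced $v$ with $|v|\le Q$ and with direction in a given arc of length $\alpha$ is $\ll1+\alpha Q^2$.*

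(iii) *For every unit vector $\omega$ and every $Q\ge1$ there is a reduced $v$ with $|v|\ll Q$ and $|v\cdot\omega|\ll1/Q$.*

(iv) *The number of nonzero $x\in M$ with $|x|\le A$, $|x^*|\le A^*$ is $\ll(AA^*)^2+AA^*Y^{1/2}$. The same holds for the dual lattice.*

(v) *Let $\gamma$ run over the $\mathcal O$-linear automorphisms of $M$ of determinant 1, and let $\gamma^*$ be the map $x^*\mapsto(\gamma x)^*$. For $A\ge1$, the number of $\gamma$ with $\|\gamma\|\le A$ and $\|\gamma^*\|\ll1$ is $\ll YA^2$.*

*Proof.* Part (i) follows from $|aa'|\ge1$ for $a\ne0$, applied to elements and to their differences.

By (2.1), two non-parallel reduced vectors satisfy $|\det(v_1,v_2)|\ge U^{-2}$. If both have length at most $Q$, their directions therefore differ by $\gg Q^{-2}$. This gives (ii).

Minkowski's theorem gives a nonzero $x\in M$ with $|x\cdot\omega^\perp|\le Q$, $|x\cdot\omega|\le1/Q$ and $|x^*|\ll1$. Write $x=av$. Then $|a'|\ll1$, so $|a|\gg1$, and (iii) follows.

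In (iv) write again $x=av$. Then $|v|\le AA^*$, and by (i) each $v$ admits $\ll AA^*/|v|$ values of $a$. We sum over dyadic ranges $Y^{-1/2}\ll|v|\le AA^*$ by means of (ii).

The set $\|\gamma\|\le A$ in $SL_2(\mathbb R)$ has Haar measure $\ll A^2$, and is covered by $O(A^2)$ left translates of a fixed compact set. On considering $\gamma_1^{-1}\gamma_2$ for two elements of the same translate, we reduce (v) to the case $A\ll1$. By (iii) there is a basis $v,u$ with $v$ reduced and $|v|\ll1$. The vector $\gamma v$ is a reduced vector of bounded length multiplied by one of boundedly many units, so it takes $O(1)$ values. Two maps with the same $\gamma v$ differ by a map $v\mapsto v$, $u\mapsto u+mv$ which is bounded in both planes. This forces $|m|\ll|v|^{-2}\ll Y$ and $|m'|\ll1$, and (i) completes the proof.

For each reduced $v$ we now fix $u\in M$ with $\det(v,u)=1$, and write
$$u=\beta_vv+|v|^{-2}v^\perp,\qquad u^*=\beta_v^*v^*+|v^*|^{-2}v^{*\perp}.\tag{2.2}$$
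Replacing $u$ by $u+mv$ adds $(m,m')$ to $(\beta_v,\beta_v^*)$. We may therefore suppose that $\beta_v,\beta_v^*\ll1$. Then $v^*,u^*$ is a bounded basis of determinant 1.

**LEMMA 2.** *Let $Q\ge1$ and $0<\Delta\le1/10$. The number of pairs of reduced vectors with*
$$|v_1|,|v_2|\sim Q,\qquad|\beta_{v_1}-\beta_{v_2}|\le\Delta,\qquad\bigl||v_2|/|v_1|-1\bigr|\le\Delta$$
*is $\ll Y(Q^2+Q^4\Delta^2)$.*

*Proof.* Let $\gamma$ take the basis $v_1,u_1$ to $v_2,u_2$. Then $\|\gamma^*\|\ll1$. Put $q_i=|v_i|$. By (2.2), the matrix of $\gamma$ in the orthonormal frames $(v_i/q_i,\,v_i^\perp/q_i)$ is
$$\begin{pmatrix}q_2/q_1&q_1q_2(\beta_{v_2}-\beta_{v_1})\\0&q_1/q_2\end{pmatrix}.$$
Hence $\sigma=\|\gamma\|\ll1+Q^2\Delta$. The pair is determined by $\gamma$ and $v_1$, so by Lemma 1 the maps with $\sigma<2$ contribute $\ll YQ^2$.

Let $\sigma\ge2$, and let $\vartheta$ be the angle between $v_1$ and the direction most contracted by $\gamma$. Then
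$$(q_2/q_1)^2=\sigma^{-2}+(\sigma^2-\sigma^{-2})\sin^2\vartheta .$$
Thus $\vartheta$ lies in four arcs of length $\ll\Delta/\sigma$, which leaves $\ll1+Q^2\Delta/\sigma$ choices of $v_1$. Summation over dyadic ranges of $\sigma$ by Lemma 1 (v) gives $\ll Y(1+Q^2\Delta)^2$.

The next lemma is the double large sieve.

**LEMMA 3** (E. Bombieri–H. Iwaniec [2]). *Let $\mathbf x$ and $\mathbf y$ run over finite families in $\mathbb R^4$, repetitions being allowed, with $|x_j|\le X_j$ and $|y_j|\le Y_j$. If $|a_{\mathbf x}|,|b_{\mathbf y}|\le1$, then*
$$\Bigl|\sum_{\mathbf x,\mathbf y}a_{\mathbf x}b_{\mathbf y}e(\mathbf x\cdot\mathbf y)\Bigr|^2\ll\mathcal N_1\mathcal N_2\prod_{j=1}^4(1+X_jY_j).$$
*Here $\mathcal N_1$ counts the pairs with $|y_j-\tilde y_j|\le1/X_j$ for all $j$, and $\mathcal N_2$ counts the pairs with $|x_j-\tilde x_j|\le1/Y_j$ for all $j$.*

We also need the square function estimate for the cone, which we state after a linear change of variables.

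**LEMMA 4** (L. Guth–H. Wang–R. Zhang [7]). *Let $N\ge1$, and divide $[1,2]$ into intervals $I$ of length $\asymp N^{-1/2}$. Let $f_I$ be Schwartz functions on $\mathbb R^3$ such that $\hat f_I$ is supported within $O(1/N)$ of $\{r(1,t,t^2):1\le r\le2,\ t\in I\}$. Then*
$$\int\Bigl|\sum_If_I\Bigr|^4\ll_\varepsilon N^\varepsilon\int\Bigl(\sum_I|f_I|^2\Bigr)^2.$$

The last lemma also follows from the small cap theorem of L. Guth and D. Maldague [6]. We deduce it from Lemma 4.

**LEMMA 5.** *Let $1\le L\le K$ and $N=KL$. Let $t$ run over a $1/K$-separated subset of $[1,2]$, and $r$ over a $1/L$-separated subset of $[1,2]$. The number of quadruples of points $p=r(1,t,t^2)$ with*
$$|p_1+p_2-p_3-p_4|\ll1/N\tag{2.3}$$
*is $\ll_\varepsilon N^{2+\varepsilon}$.*

*Proof.* Apply Lemma 4 to $f_I(z)=\phi(z/N)\sum_{t\in I}\sum_re(p\cdot z)$. Here $\hat\phi\ge0$ is smooth, even, compactly supported, and positive on a sufficiently large ball. On expanding both sides we see that it suffices to count the solutions of (2.3), with a larger constant, for which
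$$|t_1-t_3|,\ |t_2-t_4|\ll N^{-1/2}.$$
By the first two coordinates of (2.3), there are $O(1)$ choices of $(r_4,t_4)$ once the other six variables are given.

Let $C$ be a large constant. The solutions with $|t_1-t_2|\le CN^{-1/2}$ number $\ll L^3K(KN^{-1/2})^2=N^2$.

Suppose that $|t_1-t_2|\sim D\ge CN^{-1/2}$. A bounded linear combination of the three coordinates of (2.3) gives
$$r_1(t_1-t_2)^2-r_3(t_3-t_2)^2=r_4(t_4-t_2)^2+O(1/N)\ll1/N.$$
Hence $|r_1-r_3|\ll N^{-1/2}/D$, and for given $t_1,t_2,r_1,r_3$ the number $t_3$ lies in an interval of length $\ll1/(ND)$. The number of these solutions is
$$\ll K^2D\cdot L^2\Bigl(1+\frac L{N^{1/2}D}\Bigr)\Bigl(1+\frac1{LD}\Bigr)=N^2\Bigl(D+\frac L{N^{1/2}}+\frac1L+\frac1{N^{1/2}D}\Bigr)\ll N^2 .$$
Summation over dyadic $D$ proves the lemma.

## 3. The proof of Theorem 1

In this section we assume Theorem 2. Every finite patch of a Penrose tiling has a congruent copy in every other one (see [5, Chapter 10]). Since (1.3) is uniform in the centre of $B$, it is enough to treat one tiling.

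We take a tiling given by the construction of N.G. de Bruijn [4]. Identify $\mathbb R^2$ with $\mathbb C$, let $\zeta=e(1/5)$, and put
$$g_l(z)=\operatorname{Re}(z\zeta^{-l})+\gamma_l\qquad(0\le l\le4).$$
The real numbers $\gamma_l$ have sum zero, and are chosen so that no three of the lines $g_l(z)\in\mathbb Z$ meet in a point. These lines cut the plane into bounded convex cells, on each of which the integers $K_l=\lceil g_l(z)\rceil$ are constant. De Bruijn's theorem says that the points $x=\sum_lK_l\zeta^l$, one for each cell, are distinct and form the vertex set $V$ of a Penrose tiling.

Put
$$x^*=\sum_lK_l\zeta^{2l},\qquad r=\sum_lK_l.$$
The automorphism $\zeta\mapsto\zeta^2$ induces the conjugation of $\mathbb Q(\sqrt5)$. Hence $M=(1-\zeta)\mathbb Z[\zeta]$, with this star map, is an $\mathcal O$-lattice. For fixed $r$, the vectors $(K_l)\in\mathbb Z^5$ with sum $r$ correspond bijectively to the points $x\in r+M$.

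Fix a linear height function which is not constant on any line of the grid. Each cell has a unique lowest corner, and each crossing of two lines is the lowest corner of exactly one cell. For $i<j$ let $V_{ij}$ consist of the vertices whose cell has its lowest corner $z$ on lines of the families $i$ and $j$. The points $p(x)=\frac52z$, for $x\in V_{ij}$, then run exactly once over a translate of a lattice of density
$$\tfrac4{25}\,\bigl|\sin(2\pi(i-j)/5)\bigr|.$$
These ten densities add up to $C_P$.

Write $t_l=K_l-g_l(z)$. The numbers $t_i,t_j\in\{0,1\}$ depend only on $i$ and $j$. With these values fixed, any vector $(K_l)\in\mathbb Z^5$ determines $z$ and the other three $t_l$. It yields a point of $V_{ij}$ if and only if these three numbers lie in $(0,1)$. Summation over $l$ gives
$$x=\tfrac52z+\sum_l(\gamma_l+t_l)\zeta^l,\qquad x^*=\sum_l(\gamma_l+t_l)\zeta^{2l},\qquad r=\sum_lt_l .\tag{3.1}$$
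Any three of the vectors $(\zeta^{2l},1)\in\mathbb R^3$ are independent, so each $t_l$ is an affine function of $(x^*,r)$. Thus $V_{ij}$ is the disjoint union, over $1\le r\le4$, of sets
$$V_{ijr}=\{x\in r+M:x^*\in P\},\qquad\text{on which}\quad p(x)=x-D(x^*).$$
Here $P$ is an open polygon (possibly empty) and $D$ is an affine map, both depending on $i,j,r$.

Let $\phi$ be a fixed smooth function of compact support and integral 1, and let $f=\mathbf 1_B*\phi$. Poisson summation over the ten lattices, with $\hat{\mathbf 1}_B(\xi)\ll R^{1/2}|\xi|^{-3/2}$, gives
$$\sum_{x\in V}f(p(x))=\pi C_PR^2+O(R^{1/2}).\tag{3.2}$$
For $x\in V_{ijr}$ we have
$$\mathbf 1_B(x)-f(p(x))=\int\bigl(\mathbf 1_B(x)-\mathbf 1_{B+y}(x)\bigr)\,\phi(y-D(x^*))\,dy .$$
Put $W_y(x^*)=\mathbf 1_P(x^*)\phi(y-D(x^*))$. The discs $B$ and $B+y$ have equal areas, so
$$\sum_{x\in V_{ijr}}\bigl(\mathbf 1_B(x)-f(p(x))\bigr)=\int\bigl(E_{W_y}(B)-E_{W_y}(B+y)\bigr)\,dy.\tag{3.3}$$
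Here $E_{W_y}$ is formed with $r+M$ in place of $M$, which merely translates the discs and the window. The variable $y$ is confined to a bounded set. By Theorem 2 the integral is $\ll R^{7/11+\varepsilon}$, and Theorem 1 follows from (3.2) and (3.3).

## 4. The proof of Theorem 2

We assume Theorem 3, and begin with smooth windows. Let $M$ be unimodular and let $w$ be a bump. Suppose that the centres and radii of $B$ and $B_1$ differ by $O(\lambda)$, where $0<\lambda\ll1$, that $R$ is large, and that $Y\le Z^5$ holds for both discs. We claim that, uniformly in $M$,
$$E_w(B)-E_w(B_1)\lesssim Y^{1/4}Z^7+(\lambda YR)^{1/2}.\tag{4.1}$$

By linearity we may suppose that $w\ge0$. Take a smooth $\varphi\ge0$ supported in $[0,1]$ with integral 1, and put
$$\varphi^\pm(t)=Z^4\varphi(\pm Z^4t),\qquad\Phi^\pm(t)=\int_t^\infty\varphi^\pm(s)\,ds.$$
Then
$$\Phi^-(\varrho(x))\le\mathbf 1_B(x)\le\Phi^+(\varrho(x)).\tag{4.2}$$
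Let $\hat\eta$ be smooth and even, equal to 1 on $[-1,1]$ and supported in $[-2,2]$, and put $\eta_H(t)=H\eta(Ht)$. We have
$$\Phi^\pm(t)=(\Phi^\pm*\eta_{Z^3})(t)+\sum_{H=2^jZ^3,\ j\ge1}\psi_H^\pm(Ht),\qquad\hat\psi_H^\pm(\tau)=\frac{\hat\eta(2\tau)-\hat\eta(\tau)}{2\pi i\tau}\,\hat\varphi^\pm(H\tau).$$
All derivatives of $\hat\psi^\pm_H$ are $\ll_n(1+H/Z^4)^{-n}$ for every $n$. Hence the terms with $H>Z^{4+\varepsilon}$ are negligible, and Theorem 3 applies to the others. Up to an error $\lesssim Y^{1/4}Z^7$, the sum of $w(x^*)$ over $M\cap B$ therefore lies between the two sums $\sum_xw(x^*)f_B^\pm(x)$, where
$$f_B^\pm(x)=\int\mathbf 1_{\varrho(x)\le t}\ (\varphi^\pm*\eta_{Z^3})(t)\,dt .\tag{4.3}$$

For $t\ge-R/2$ the set $\varrho\le t$ is a disc of area $\pi(R^2+2Rt)$. The weight in (4.3) has integral 1 and first moment $O(Z^{-4})$, and it decays rapidly for $|t|>Z^{-3}$. Thus
$$\int f_B^\pm=\pi R^2+O(Z^7).$$
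The Fourier transform of a disc of radius $\asymp R$ is $\ll R^{1/2}|\xi|^{-3/2}$. Its derivatives with respect to the centre and the radius are $\ll R^{1/2}|\xi|^{-1/2}$. With $\lambda_1=\lambda+Z^{-3}$ we obtain, apart from a negligible error,
$$\hat f_B^\pm(\xi)-\hat f_{B_1}^\mp(\xi)\ll R^{1/2}|\xi|^{-3/2}\min(1,\lambda_1|\xi|).$$
Integration by parts shows that the frequencies $|\xi|>Z^{3+\varepsilon}$ may be neglected.

Now apply Poisson summation over $M$ to $w(x^*)(f_B^\pm-f_{B_1}^\mp)(x)$. The zero frequency gives the difference of the main terms, with an error $O(Z^7)$. By Lemma 1 (iv),
$$\sum_{|\xi|\sim T}|\hat w(\xi^*)|\ll T^2+TY^{1/2}\qquad(T>0).$$
Summing over dyadic $T\le Z^{3+\varepsilon}$, we find that the nonzero frequencies contribute
$$\lesssim R^{1/2}\bigl(Z^{3/2}+(\lambda_1Y)^{1/2}\bigr)\ll Z^7+(\lambda YR)^{1/2}.$$
This proves (4.1).

We turn to Theorem 2, in which $M$ is fixed and $R$ may be taken large. After similarities of the two planes, $M$ is unimodular. Let $\ell_1,\ell_2$ be fixed affine forms with independent linear parts. Let $w_0$ be a bump in the variables $(\ell_1/\delta_1,\ell_2/\delta_2)$, where
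$$\delta_1,\delta_2\ll1,\qquad\delta_1\delta_2\gg R^{-4/11}.\tag{4.4}$$
Choose a power $\lambda$ of $U$ with $\lambda^2\asymp\delta_1\delta_2$. There is a linear map $T$ with $\det T=\lambda^{-2}$ and $\|T^{-1}\|\ll1$ such that $w_0\circ T^{-1}$ is a bump. Since $\lambda$ is a unit,
$$M_1=\{(\lambda x,Tx^*):x\in M\}=\{(x,(\lambda')^{-1}Tx^*):x\in M\}$$
is a unimodular $\mathcal O$-lattice.

For $x\ne0$ we have $|\lambda x|\,|Tx^*|\gg\lambda$, so $Y(M_1)\ll\lambda^{-2}$. The discs now have radii $\asymp\lambda R$ and differ by $O(\lambda)$. By (4.4) we have $\lambda^{-2}\ll(\lambda R)^{4/9}$, and $4/9<5/11$. Hence (4.1) applies to $M_1$, and yields
$$E_{w_0}(B)-E_{w_0}(B_1)\lesssim\lambda^{-1/2}(\lambda R)^{7/11}+R^{1/2}\ll R^{7/11}.\tag{4.5}$$

By a smooth partition of unity, $W$ is a finite sum of functions
$$w_1\,\mathbf 1_{\ell_1>0}\,\mathbf 1_{\ell_2>0},$$
with $w_1$ smooth of compact support, except on the lines $\ell_i=0$. Insert in each term the smooth dyadic partitions $\mathbf 1_{\ell_i>0}=\sum_{\delta_i}\chi(\ell_i/\delta_i)$, with $\chi\ge0$. There are $O(\log^2R)$ nonzero pieces with $\delta_1\delta_2\ge R^{-4/11}$, and (4.5) applies to each of them.

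The remainder, including the discrepancy on the lines, is bounded. It is supported in finitely many bounded sets of the form $|\ell_1\ell_2|\ll R^{-4/11}$. Its absolute value is thus majorized by a sum of $O(\log R)$ functions $w_0\ge0$ of the above kind, with $\delta_1\delta_2\asymp R^{-4/11}$.

Take concentric discs $B^-\subset B\cap B_1$ and $B^+\supset B\cup B_1$ whose radii differ by $O(1)$. By (4.5), the remainder contributes to (1.4) at most
$$\sum_{w_0}\Bigl(\bigl|E_{w_0}(B^+)-E_{w_0}(B^-)\bigr|+O\Bigl(R\int w_0\Bigr)\Bigr)\lesssim R^{7/11}.$$
Theorem 2 follows on renaming $\varepsilon$.

## 5. The proof of Theorem 3

We may suppose that $Z$ is large. Since $\psi$ decays rapidly, only the points in the shell
$$|\varrho(x)|\le Z^\varepsilon/H\tag{5.1}$$
need be considered.

*Dissection of the circle.* By Lemma 1 (iii), the arcs
$$I_v=\{\omega:\ |\omega|=1,\ \omega\cdot v^\perp>0,\ |v\cdot\omega|\le CZ^{-3}\}$$
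cover the unit circle, as $v$ runs over the reduced vectors with $|v|\le CZ^3$. They have length $\ll Z^{-1/2}$, because $|v|\gg Y^{-1/2}\ge Z^{-5/2}$. Choose disjoint arcs $J_v\subset I_v$, some possibly empty, which still cover the circle. We assign $x$ to $v$ if $(x-c)/|x-c|\in J_v$. For later use we note that, by Lemma 1 (ii),
$$\sum_v|v|^{-1}\ll Z^3+Y^{1/2}\ll Z^3.\tag{5.2}$$

Fix $v$, put $q=|v|$, and let $u$ be as in (2.2). Write the points of $M$ as $x=x_0+mv-ku$ with $m,k\in\mathcal O$. The coordinates $(s,y)$ of $x-c$ in the frame $(v/q,v^\perp/q)$ are
$$s=q(m-k\beta_v+a_v),\qquad y=R-\frac{k+\kappa_v}q,$$
where $a_v$ and $\kappa_v$ depend on $x_0$. The pairs $(a,a')$, $a\in\mathcal O$, form a lattice in the plane. We can therefore choose $x_0\in M$ so that $a_v,\kappa_v\ll1$ and $x_0^*$ lies within $O(1)$ of the support of $w$. Then $w(x^*)\ne0$ implies $m',k'\ll1$. In particular, the values of $k$ which occur are $\gg1$ apart, and so are those of $m$.

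The points with a given $k$ form a *chord*. A line meets the shell (5.1) in at most two segments, of length $\lesssim(R/H)^{1/2}\le Z^4$. So each chord has $\lesssim Z^4/q$ points in the shell. By (5.2), we may discard $\lesssim1$ chords for each $v$ at a total cost $\lesssim Z^7$.

The points of the shell which are assigned to $v$ have $k\ge-O(Z^\varepsilon)$ and $k\ll Z^5/q$. We discard the chords with $k\le Z^{2\varepsilon}$. For the others put
$$s_k=(R^2-y^2)^{1/2}\asymp(Rk/q)^{1/2},\qquad\text{so that}\quad\varrho(x)=\frac{s^2-s_k^2}{2R}.$$
Their points in the shell form two separate clusters, given by $|s\mp s_k|\ll Z^\varepsilon R/(Hs_k)$. We treat the cluster near $+s_k$. The other differs only by signs.

For $s>0$, the assignment of $x$ to $v$ means that
$$Ry/|x-c|=y+O(Z^\varepsilon/H)$$
lies in a certain interval. Since $q\ll H$, we can discard $\lesssim1$ further chords so that each remaining cluster is assigned to $v$ either entirely or not at all. The first case occurs when $k$ lies in an interval $\mathcal K_v$.

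*Summation along the chords.* On a cluster we have
$$H\varrho(x)=L_k(m-t_k)+O(Z^{2\varepsilon}/k),\qquad L_k=\frac{Hqs_k}R,\qquad t_k=k\beta_v-a_v+\frac{s_k}q .$$
Indeed, the error is $H(s-s_k)^2/(2R)\ll Z^{2\varepsilon}q/(Hk)$. Since $\sum_k1/k\ll\log Z$, its omission again costs $\lesssim Z^7$ in total.

We may then let $m$ run over all of $\mathcal O$. By Poisson summation the cluster contributes
$$\frac1{d^{1/2}L_k}\sum_{l\in d^{-1/2}\mathcal O}\hat\psi\Bigl(\frac l{L_k}\Bigr)\,w_v(l',k')\,e(-lt_k),\tag{5.3}$$
where
$$w_v(\alpha,\beta)=\int w(x_0^*+tv^*-\beta u^*)\,e(-\alpha t)\,dt$$
is a Schwartz function, uniformly in $v$. The term $l=0$ is absent. Hence, by Lemma 1 (i), the expression (5.3) is $O(1)$, and the terms with $|l'|>Z^\varepsilon$ are negligible.

Split the sum into $O(\log^2Z)$ ranges $q\sim Q$, $k\sim K$, where
$$Y^{-1/2}\ll Q\ll Z^3,\qquad QK\ll Z^5,\tag{5.4}$$
and let $S$ be the contribution of one range. Trivially $S\ll(1+Q^2)K$. If $Q\le1$, this is $\ll Z^5Y^{1/2}\le Y^{1/4}Z^7$. If $Q>1$, it is acceptable when $Q^2K\le Z^7$. In the remaining case (5.4) gives
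$$Q\gg Z^2,\qquad QK\gg Z^4,\qquad K\gg Z.\tag{5.5}$$

Put
$$L=H(QK/R)^{1/2},\qquad\mu=(R/Q^3)^{1/2},\qquad\mu_v=(2R/q^3)^{1/2}.$$
Then $|l|\asymp L_k\asymp L$ in (5.3). Since $|l'|\le Z^\varepsilon$, we may suppose that $L\gg Z^{-\varepsilon}$. From (5.4) and (5.5) we obtain
$$L\ll HZ^{-3}\lesssim Z\ll K,\qquad\mu LK^{-1/2}=H/Q\gg\max(1,L).\tag{5.6}$$

Next we expand
$$\frac{s_k}q=\mu_v(k+\kappa_v)^{1/2}\Bigl(1-\frac{k+\kappa_v}{2Rq}\Bigr)^{1/2}=\mu_vk^{1/2}+\tfrac12\mu_v\kappa_vk^{-1/2}+h_v(k).$$
For real $k\asymp K$ and every $j\ge0$, the relations (5.4)–(5.6) give
$$LK^jh_v^{(j)}(k)\ll_j\mu L\Bigl(K^{-3/2}+\frac{K^{3/2}}{RQ}\Bigr)=\frac H{QK}+\frac{HK^2}{RQ^2}\lesssim1 .$$
Thus $lt_k=\mathbf x_v\cdot\mathbf y_{k,l}+lh_v(k)$, where
$$\mathbf x_v=\bigl(-a_v,\ \beta_v,\ \mu_v,\ \tfrac12\mu_v\kappa_v\bigr),\qquad\mathbf y_{k,l}=\bigl(l,\ lk,\ lk^{1/2},\ lk^{-1/2}\bigr).$$

*Separation of the variables.* Consider the factor
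$$(L/L_k)\,\hat\psi(l/L_k)\,w_v(l',k')\,e(-lh_v(k)),$$
multiplied by a smooth cut-off to $k\asymp K$, as a function of the four independent real variables $k/K$, $l/L$, $k'$, $l'$. Its derivatives of order at most 5 have $L^1$-norms $\lesssim1$. Hence its Fourier transform at $\tau\in\mathbb R^4$ is $\lesssim(1+|\tau|)^{-5}$.

The conditions $k\in\mathcal K_v$ and $k\sim K$ can be expressed on the separated values of $k$ by a trapezoidal function. Its Fourier transform is $\ll\min(K,|\tau|^{-1},|\tau|^{-2})$. Both majorants are independent of $v$, so Fourier inversion gives
$$S\lesssim\frac1L\sum_{|v|\sim Q}|\Sigma_v|,\qquad\Sigma_v=\sum_{k,l}b_{k,l}\,e(\mathbf x_v\cdot\mathbf y_{k,l}),\tag{5.7}$$
for some coefficients $|b_{k,l}|\le1$ which do not depend on $v$. The sum is over $k\sim K$, $k'\ll1$ and $|l|\asymp L$, $|l'|\le Z^\varepsilon$.

Put $L_1=\max(1,\min(L,K))$. The values of $l$ are $\gg Z^{-\varepsilon}$ apart, and $L\lesssim L_1\lesssim L$. We split the ranges of $k$ and $l$ into $\lesssim1$ classes. In this way we may suppose that $t=(k/K)^{1/2}$ runs over a $1/K$-separated subset of $[1,2]$, and that a fixed multiple of $l/L$, by a factor of modulus $\asymp1$, runs over a $1/L_1$-separated subset of $[1,2]$.

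*The large sieve.* There are $\ll Q^2$ vectors $v$. By Cauchy's inequality,
$$\Bigl(\sum_v|\Sigma_v|\Bigr)^4\ll Q^4\Bigl|\sum_v\theta_v\Sigma_v^2\Bigr|^2$$
with suitable $|\theta_v|=1$. We apply Lemma 3 to the points $\mathbf x_v$ and $\mathbf y_{k_1,l_1}+\mathbf y_{k_2,l_2}$, taking
$$(X_j)=C(Z^\varepsilon,\ Z^\varepsilon,\ \mu,\ \mu),\qquad(Y_j)=C(L,\ LK,\ LK^{1/2},\ LK^{-1/2})$$
with a large constant $C$. By (5.6),
$$\prod_j(1+X_jY_j)\lesssim\mu^2KL^4.\tag{5.8}$$

Consider a pair counted by $\mathcal N_1$. The numbers
$$l_1+l_2-l_3-l_4,\qquad l_1k_1+l_2k_2-l_3k_3-l_4k_4$$
lie in $d^{-1/2}\mathcal O$, have absolute value at most $(CZ^\varepsilon)^{-1}$, and have conjugates $\ll Z^\varepsilon$. For large $C$ they must therefore vanish. The third condition, after division by $LK^{1/2}$, has tolerance
$$\ll(\mu LK^{1/2})^{-1}=\frac Q{HK}\ll\frac1{K\max(1,L)},\tag{5.9}$$
by (5.6). Hence Lemma 5, with $L_1$ in place of $L$, gives
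$$\mathcal N_1\lesssim(KL)^2.\tag{5.10}$$

In $\mathcal N_2$ we keep only the second and third conditions. The second says that $|\beta_{v_1}-\beta_{v_2}|\ll(KL)^{-1}$. By (5.9) and the definition of $\mu_v$, the third implies that $|v_2|/|v_1|=1+O((KL)^{-1})$. Since $KL$ is large, Lemma 2 gives
$$\mathcal N_2\ll Y\bigl(Q^2+Q^4(KL)^{-2}\bigr).\tag{5.11}$$

From (5.7), (5.8), (5.10) and (5.11), together with $Q^4\mu^2=RQ$, we conclude that
$$|S|^4\lesssim Y\cdot RQK\cdot\bigl((QKL)^2+Q^4\bigr).$$
By (5.4) and (5.6) we have $RQK\ll Z^{16}$, $QKL\lesssim Z^6$ and $Q^4\ll Z^{12}$. Therefore $|S|^4\lesssim YZ^{28}$, which proves (1.5). This completes the proof of Theorem 3, and with it the proofs of Theorems 2 and 1.
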